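\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On ill-posedness for subcubic nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the Soler model, the Dirac equation with nonlinearity $|\bar\psi\psi|^k\be\psi$, in the subcubic range $0<k<1$. We prove that uniqueness fails for every such power and every mass. In dimensions $n\ge3$, there are arbitrarily small $C_0^\infty$ data with a continuum of classical solutions, all conserving charge and energy. The range of $k$ is sharp. For $n\ge2$, solutions also branch from smooth data with $\bar\psi\psi>0$ arbitrarily close to a solitary wave, and the problem is ill-posed on every nonempty open subset of $H^s$, $s>n/2$. Finally, for the massless equation on the line with odd nonlinearity, we find smooth data which have no continuous solution.
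\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the uniqueness of solutions to the Dirac equation with scalar self-interaction, known as the Soler model \cite{Sol}. The Cauchy problem reads
\begin{equation}\label{nld}
\begin{cases}
i\pa_t\psi=D\psi-f(\si(\psi))\be\psi,\qquad \psi(t,x)\in\C^N,\ x\in\R^n,\\
\psi(0,x)=\psi_0(x).
\end{cases}
\end{equation}
Here $D=-i\al\cdot\nabla+m\be$ with $m\ge0$, the matrices $\al_1,\dots,\al_n,\be$ are Hermitian, anticommute and have square $I$, and $\si(\psi)=\bar\psi\psi=\psi^*\be\psi$. The nonlinearity is a pure power,
\begin{equation}\label{f}
f(\tau)=\la|\tau|^k\quad\text{or}\quad f(\tau)=\la|\tau|^{k-1}\tau,\qquad k>0,\ \la\in\R\setminus\{0\},
\end{equation}
so that $k=1$ is the cubic case. We ask for which $k$ a smooth datum determines the solution.

We first fix the terminology.

\begin{definition}\label{def}
A \emph{solution} on $[0,T]$ is a bounded function $\psi\in C([0,T];L^2)$ which satisfies \eqref{nld} in the sense of distributions. It is \emph{classical} if it is of class $C^1$. Let
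\[
X^s_T=C([0,T];H^s)\cap C^1([0,T];H^{s-1}).
\]
We call \eqref{nld} \emph{uniquely solvable in $H^s$ at $\psi_0$} if it has a solution in $X^s_T$ for some $T>0$, and any two such solutions agree on some interval $[0,T']$ with $T'>0$.
\end{definition}

Much is known when $k\ge1$. For $n=3$, Escobedo and Vega \cite{EV} proved local well-posedness for sufficiently regular covariant nonlinearities of degree at least three. For $f(\tau)=\la\tau$ their result holds in $H^s$, $s>1$. Small data give global solutions of the cubic equation by Machihara, Nakanishi and Ozawa \cite{MNO}. The critical regularity was reached by Bejenaru and Herr \cite{BH} for $m>0$ and by Bournaveas and Candy \cite{BoCa} for $m=0$. For large data, see the recent global solutions in \cite{CHN} and the blow-up solutions in \cite{blow}. Ill-posedness is known for rough data, as in the work of Selberg and Tesfahun \cite{ST} on the Thirring model.

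The range $0<k<1$ is not covered by these results, although it arises naturally. It contains G\"ursey's conformally invariant equation \cite{Gur}, for which $n=3$, $m=0$ and $k=1/3$. It is also the relevant range for the stability of small solitary waves. Let $m>0$, $f(\tau)=|\tau|^k$ and $(n-2)k<2$. Boussa\"id and Comech \cite{BC1} constructed solutions $e^{-i\omega t}\phi_\omega(x)$ with $\omega$ close to $m$, whose profiles are continuous, bounded, belong to $H^2$ and satisfy $\si(\phi_\omega)>0$ everywhere. In \cite{BC2} they proved spectral stability when $k\le2/n$ is close to $2/n$, while these waves are linearly unstable for $k>2/n$. In three dimensions, their stability therefore requires $k\le 2/3$.

For $k<1$ the nonlinearity is not Lipschitz on the cone $\{\si=0\}$. This fact alone does not decide uniqueness. Indeed, $\si$ is constant along solutions independent of $x$, so the associated ODE is uniquely solvable. Moreover, the Majorana condition of Chadam and Glassey \cite{CG} (see also \cite{OY,CH}) gives data with values in this cone for which every solution has $\si\equiv0$, and hence is the free solution. To our knowledge, it was not known for any $k\in(0,1)$ whether uniqueness holds for all smooth data. Our first theorem shows that it does not. Throughout, for $0<k<1$,
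\[
\ga=\frac{2}{1-k}>2,\qquad s_k=\ga-\frac12=\frac{3+k}{2(1-k)}.
\]

\begin{theorem}\label{t1}
Let $n\ge3$, $m\ge0$ and $0<k<1$. There are $\phi_0\in C_0^\infty(\R^n)$ and $T>0$ with the following property. For every $\ep\in(0,1]$, problem \eqref{nld} with $\psi_0=\ep\phi_0$ has compactly supported classical solutions $\psi^{t_0}$ on $[0,T]$, indexed by $t_0\in[0,T]$, such that
\[
\si(\psi^{t_0}(t,x))\ne0\quad\text{if and only if}\quad t>t_0+|x|^2 .
\]
They belong to $X^s_T$ for $1\le s<s_k$, and they conserve charge and energy.

If $k\ge1$, then \eqref{nld} has at most one solution, for any datum and any $n\ge1$.
\end{theorem}

\begin{remark}
There is a continuum of solutions on every interval $[0,T']$ with $0<T'\le T$. Since $s_k\to\infty$ as $k\to1$, their regularity is arbitrarily high for powers close to the cubic one. The datum is explicit, see Subsection \ref{s:data}.
\end{remark}

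\begin{remark}
The mechanism can be described informally as follows. Near a free solution $\Psi$ with $\si(\Psi)\equiv0$, the scalar $\si$ obeys to leading order
\[
\pa_t^2\si=-4\,\E[\Psi]\,f(\si),\qquad \E[\Psi]=\operatorname{Re}(\Psi^*i\pa_t\Psi).
\]
When $\la\E[\Psi]<0$, this ODE has a positive solution $ct^\ga$ besides the zero solution. Majorana solutions avoid this effect because their energy density $\E$ vanishes. The rigorous statement is Proposition \ref{branch}.
\end{remark}

The data of Theorem \ref{t1} satisfy $\si(\psi_0)\equiv0$. One might hope that uniqueness is restored when $\si(\psi_0)$ has no zeros, and in particular near a solitary wave. This is also false.

\begin{theorem}\label{t2}
Let $n\ge2$, $m\ge0$, $0<k<1$ and $0\le s<s_k$. Let $e^{-i\omega t}\phi(x)$, $\omega\in\R$, be a solution with $\phi\in H^s\cap L^\infty\cap C^\infty$ and $\si(\phi)>0$ everywhere. For every $\delta>0$ there are $\eta\in(0,\delta)$ and $\psi_0\in\phi+C_0^\infty(\R^n)$ with
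\[
\|\psi_0-\phi\|_{H^s}<\delta,\qquad \si(\psi_0)>0\ \text{ everywhere},
\]
such that \eqref{nld} has a continuum of classical solutions in $C([0,2\eta];H^s)$. All solutions with this datum coincide and are smooth for $t<\eta$.
\end{theorem}

\begin{remark}
The profiles $\phi_\omega$ above are smooth, by elliptic regularity and the positivity of $\si(\phi_\omega)$. Hence the theorem applies to them whenever $s\le2$ and $s<s_k$. This includes the energy space $H^{1/2}$, and it includes the spectrally stable waves with $k<1$. Thus the equation does not define a flow on any neighborhood of these waves. We make no claim of orbital instability.
\end{remark}

The same construction rules out well-posedness in all Sobolev spaces of bounded functions.

\begin{theorem}\label{t3}
Let $n\ge2$, $m\ge0$, $0<k<1$ and $s>n/2$. The data at which \eqref{nld} is not uniquely solvable in $H^s$ are dense in $H^s$.
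\end{theorem}

For $s\ge k+3/2$ this is an elementary consequence of the limited smoothness of $f$. The point is that the range of non-uniqueness reaches beyond this index, as $s_k>k+3/2$.

Finally, we show that existence can fail as well, even among merely continuous solutions.

\begin{theorem}\label{t4}
Let $n=1$, $N=2$, $m=0$ and $f(\tau)=\la|\tau|^{k-1}\tau$ with $0<k<1$. There is $\psi_0\in C_0^\infty(\R)$ such that \eqref{nld} has no continuous solution in $[0,T]\times[-T,T]$ for any $T>0$.
\end{theorem}

\begin{remark}
Two questions remain open. We do not know whether uniqueness holds when $n=1$ and $m>0$. We also do not know whether, for $n\ge2$, every $C_0^\infty$ datum has at least one bounded solution.
\end{remark}

The rest of the paper is arranged as follows. Section 2 contains the analytic tools, among them an existence lemma for Fuchsian systems. In Section 3 we construct solutions which leave the cone $\{\si=0\}$ across a spacelike paraboloid, and we prove Theorem \ref{t1}. The main step is a change of unknowns which turns the non-Lipschitz equation into a smooth Fuchsian system. Prescribing a singular expansion on a spacelike surface in this way goes back to the work of Kichenassamy and Littman \cite{KL} on blow-up. In Section 4 we run the construction backward in time and glue it to a given solution, which yields Theorems \ref{t2} and \ref{t3}. Section 5 proves Theorem \ref{t4}.

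\section{Preliminary}

We regard $\C^N$ as a real vector space with inner product $\ip ab=\operatorname{Re}(a^*b)$. Hermitian matrices $G$ are then symmetric, and $\ip a{iGa}=0$. With
\[
L=\pa_t+iD=\pa_t+\al\cdot\nabla+im\be,
\]
equation \eqref{nld} becomes $L\psi=if(\si(\psi))\be\psi$. We write $B_R$ for the open ball of radius $R$ about the origin, and $Q_\rho=[-\rho^2,\rho^2]\times\overline{B_{4\rho}}$.

We use two standard facts, see \cite[Chapters 13 and 16]{Tay}.
\begin{itemize}
\item[(S1)] If $\Phi(y,u)$ is smooth on $\T^d\times\{|u|\le c\}$ and $\Phi(y,0)=0$, then $\|\Phi(\cdot,u)\|_{H^p}\le C\|u\|_{H^p}$ for $p\in\mathbb N$ and $\|u\|_{L^\infty}\le c$. The constant depends only on $d$, $p$, $c$ and bounds for finitely many derivatives of $\Phi$.
\item[(S2)] A semilinear symmetric hyperbolic system on $\T^d$ with smooth coefficients, nonlinearity and data has a smooth local solution. It can be continued as long as its values stay in a compact subset of the domain of the nonlinearity.
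\end{itemize}

\begin{lemma}\label{uniq}
Let $K=\{0\le t\le T,\ |x-x_0|\le R-t\}$, where $T\le R$. Let $\psi,\tilde\psi$ be bounded solutions in $K$ with the same data on its base. Suppose that $k\ge1$, or that $\psi$ is continuous and $\si(\psi)\neq0$ on $K$. Then $\psi=\tilde\psi$ in $K$. The same holds backward in time.
\end{lemma}

\begin{proof}
For bounded $a,b$ we have $|f(a)-f(b)|\le C|a-b|$ if $k\ge1$, or if $|a|$ is bounded away from zero. Hence $|L(\psi-\tilde\psi)|\le C|\psi-\tilde\psi|$ in $K$. Since $\al\cdot\xi$ has norm one for unit vectors $\xi$, the energy inequality for $L$ holds in $K$, and it extends to weak solutions by mollification. Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{sob}
Let $n\ge2$, $a>0$, $\rho\le1/4$, $|t_0|\le\rho^2$ and $z=t-t_0-|x|^2$. Let $w$ be a function on $Q_\rho$ which vanishes on $\{z=0\}$, is smooth elsewhere, and satisfies $|\pa^\nu_{t,x}w|\le C_\nu|z|^{a-|\nu|}$ for all $\nu$. If $\zeta\in C_0^\infty(B_{4\rho})$ and $0\le s<a+1/2$, then $\zeta w\in C([-\rho^2,\rho^2];H^s)$. Its norm is bounded in terms of $n$, $a$, $s$, $\zeta$ and finitely many $C_\nu$.
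\end{lemma}

\begin{proof}
A dyadic partition of unity in $|z|$ gives $\zeta w=\sum_{j\ge-2}w_j$, where $w_j$ is smooth, is supported in $\{|z|\sim2^{-j}\}$, and satisfies $|\pa_x^\nu w_j|\le C2^{-j(a-|\nu|)}$. As $n\ge2$, the set $\{x\in B_1:|z|\le C2^{-j}\}$ has measure $O(2^{-j})$ for each $t$. Therefore $\|w_j(t)\|_{H^l}\le C2^{-j(a+1/2-l)}$ for integers $l\ge0$, and by interpolation for real $l\geq 0$. The series converges in $H^s$, uniformly in $t$.
\end{proof}

The next lemma belongs to the theory of Fuchsian hyperbolic systems; compare Rendall \cite{Ren} and Ames, Beyer, Isenberg and LeFloch \cite{ABIL}. We use the method of these papers, and give the proof because we need uniformity in a parameter.

\begin{lemma}\label{fuchs}
Let $\vartheta>0$, and let $A_1,\dots,A_d$ be constant real symmetric matrices. Let $A(y)$ be real symmetric and smooth near $y=0\in\R^d$, with $A(0)=I$. Let $F(z,r,y,U)$ be smooth near $(0,0,0,U_*)$. Assume that $F(0,0,0,U_*)=0$ and that all eigenvalues of $\pa_UF(0,0,0,U_*)$ have negative real part. Then there is $\rho_0>0$ such that, for every $\mu\in(0,1]$, the system
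\begin{equation}\label{fs}
A(y)\,z\pa_zU+z\sum_{j=1}^dA_j\pa_{y_j}U=F(z,\mu z^\vartheta,y,U)
\end{equation}
has a smooth solution in $\{0<z\le\rho_0,\ |y|\le\rho_0\}$ with
\begin{equation}\label{fb}
|U-U_*|\le C(z+z^\vartheta+|y|),\qquad |\pa_z^a\pa_y^\nu U|\le C_{a,\nu}z^{-a}.
\end{equation}
The constants do not depend on $\mu$.
\end{lemma}

\begin{proof}
The implicit function theorem gives a smooth $U_0(y)$ with $U_0(0)=U_*$ and $F(0,0,y,U_0(y))=0$. For $y$ in a small ball, $A(y)$ is positive definite and
\[
M(y)=A(y)^{-1}\pa_UF(0,0,y,U_0(y))
\]
has its spectrum in the open left half-plane. Let $\pi$ be a smooth map from $\T^d$ into this ball which is the identity near $0$. Replacing $y$ by $\pi(y)$ in $A$, $F$ and $U_0$, we may assume that these properties hold on all of $\T^d$.

We first treat $z$ and $r$ as independent variables and set
\[
\mathcal P[U]=A(z\pa_z+\vartheta r\pa_r)U+z\sum_jA_j\pa_{y_j}U-F(z,r,y,U).
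\]
Consider a formal series $U=\sum U_{ab}(y)z^ar^b$ with $U_{00}=U_0$. For $a+b\ge1$, the coefficient of $z^ar^b$ in $\mathcal P[U]$ is $A(a+\vartheta b-M)U_{ab}$ plus terms which involve only the $U_{a'b'}$ with $a'+b'<a+b$. The matrix $a+\vartheta b-M$ is invertible, so all coefficients can be made to vanish. By Borel's lemma, there is a smooth $\widetilde U(z,r,y)$ with $\widetilde U(0,0,y)=U_0(y)$ such that $\mathcal P[\widetilde U]$ vanishes to infinite order at $z=r=0$. Then $U^{\rm app}(z,y)=\widetilde U(z,\mu z^\vartheta,y)$ solves \eqref{fs} up to an error $R$ with $\|R(z)\|_{H^p}\le C_{p,J}z^J$ for all $p$ and $J$.

Now put $U=U^{\rm app}+u$. The equation for $u$ is
\begin{equation}\label{ueq}
z\pa_zu+z\sum_jA^{-1}A_j\pa_{y_j}u=\Phi(z,y,u)-A^{-1}R,
\end{equation}
where $\Phi(z,y,0)=0$. For some $c>0$, each derivative of $\Phi$ in $(y,u)$ is bounded on $\{|u|\le c\}$, uniformly in $\mu$ and in small $z$. For small $z_1>0$, let $u$ be the solution given by (S2) with $u(z_1)=0$, and let
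\[
N_p(z)^2=\sum_{|\nu|\le p}\int_{\T^d}\ip{A\pa_y^\nu u}{\pa_y^\nu u}\,dy .
\]
Apply $\pa^\nu_y$ to \eqref{ueq} and pair with $A\pa_y^\nu u$. The top order terms integrate to zero, and the commutators are of order at most $p$. By (S1), as long as $\|u\|_{L^\infty}\le c$,
\[
z\frac{d}{dz}N_p\le K_pN_p+C_{p,J}z^J ,
\]
where $K_p$ does not depend on $J$, $\mu$ or $z_1$. For $J\ge K_p+1$ we obtain
\begin{equation}\label{flat}
N_p(z)\le C_{p,J}\,z^{K_p}\int_{z_1}^z\tau^{J-K_p-1}\,d\tau\le C_{p,J}z^J .
\end{equation}
Fix one $p>d/2$ and one such $J$. Choose $\rho_0$ so small that \eqref{flat} implies $\|u\|_{L^\infty}\le c/2$ for $z\le\rho_0$. Then $u$ exists on $[z_1,\rho_0]$, and \eqref{flat} holds there for every $p$ and all large $J$. By \eqref{ueq} and the Arzel\`a--Ascoli theorem, a subsequence converges as $z_1\to0$ to a smooth solution on $(0,\rho_0]\times\T^d$ which satisfies \eqref{flat}.

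This proves the first bound in \eqref{fb}, and the second one for $a=0$. Solving \eqref{fs} for $z\pa_zU$ and arguing by induction on $a$, we see that every $(z\pa_z)^a\pa_y^\nu U$ is bounded. This gives the remaining bounds.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The statement for $k\ge1$ follows from Lemma \ref{uniq}. From now on, $0<k<1$.

\subsection{Branching across a paraboloid}

\begin{proposition}\label{branch}
Let $n\ge1$, and let $\Psi$ be smooth near the origin of $\R^{1+n}$ with
\begin{equation}\label{hyp}
L\Psi=0,\qquad\si(\Psi)\equiv0,\qquad\la\,\E[\Psi](0,0)<0,
\end{equation}
where $\E[\Psi]=\ip\Psi{i\pa_t\Psi}$. Let $\rho>0$ be sufficiently small. For all $\ep\in(0,1]$ and $t_0\in[0,\rho^2]$, there are $w^\pm=w^\pm_{\ep,t_0}\in C^1(Q_\rho)$ such that $\ep(\Psi+w^\pm)$ solve the equation in \eqref{nld} on $Q_\rho$. With $z=t-t_0-|x|^2$, they have the following properties.
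\begin{itemize}
\item[(a)] $w^\pm=0$ where $\pm z\le0$.
\item[(b)] Where $\pm z>0$, the function $w^\pm$ is smooth, $\si(\Psi+w^\pm)>0$, and
\begin{equation}\label{wb}
|\pa_{t,x}^\nu w^\pm|\le C_\nu|z|^{\ga-1-|\nu|}.
\end{equation}
\end{itemize}
The constants $C_\nu$ do not depend on $\ep$, $t_0$ or $\rho$.
\end{proposition}

The change $t\mapsto-t$ replaces $(\al_j,m,\la,\E)$ by $(-\al_j,-m,-\la,-\E)$, and so preserves \eqref{hyp}. It therefore suffices to work in the region $z>0$, provided that we allow $m\in\R$, $|t_0|\le\rho^2$ and
\[
z=t-t_0-h(x),\qquad h(x)=\pm|x|^2 .
\]
We have to find $w$ with $\si(\Psi+w)>0$ and
\begin{equation}\label{weq}
Lw=iV\be(\Psi+w),\qquad V=\la\ep^{2k}\si(\Psi+w)^k .
\end{equation}

\subsubsection{Change of unknowns}
The correction $w$ will be of size $z^{\ga-1}$, whereas $\si(\Psi+w)$ will be of size $z^\ga$. We make this cancellation explicit. For $H=(H_0,\dots,H_n)\in\R^{1+n}$, define the Hermitian matrix $G(H)=H_0I-\sum_{j=1}^nH_j\al_j$ and the spinor
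\[
B(H)=G(H)\be\pa_t\Psi+\sum_{j=1}^n\al_jG(H)\be\pa_j\Psi+im\be G(H)\be\Psi .
\]
Note that $B$ is linear in $H$, with smooth coefficients. We seek $w$ in the form
\begin{equation}\label{ans}
w=iG(H)\be\Psi+Z,
\end{equation}
where
\begin{gather}
\pa_tH_0-\sum_{j=1}^n\pa_jH_j=V,\qquad \pa_tH_j-\pa_jH_0=0\quad(1\le j\le n),\label{Heq}\\
LZ=-iB(H)+iV\be w .\label{Zeq}
\end{gather}

Suppose that \eqref{Heq} and \eqref{Zeq} hold for $z>0$, and that $\nabla H\to0$ as $z\to0$. By \eqref{Heq}, the functions $\pa_jH_l-\pa_lH_j$ with $1\le j,l\le n$ are independent of $t$, hence they vanish. The anticommutation relations then give $(\pa_t+\al\cdot\nabla)G(H)=VI$. Therefore
\[
L(G(H)\be\Psi)=V\be\Psi+B(H),
\]
and \eqref{weq} follows from \eqref{Zeq}. Moreover, since $G(H)$ is Hermitian and $\si(\Psi)=0$,
\begin{equation}\label{cancel}
\si(\Psi+w)=2\ip{\be\Psi}{Z}+\si(w).
\end{equation}

\subsubsection{The Fuchsian system}
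Let $\mu=\ep^{2k/(1-k)}$ and $r=\mu z^{\ga-2}$, and put
\[
H=\mu z^{\ga-1}X,\qquad Z=\mu z^\ga Y .
\]
By \eqref{ans} and \eqref{cancel}, we have $w=\mu z^{\ga-1}W$ and $\si(\Psi+w)=\mu z^\ga q$, where
\[
W=iG(X)\be\Psi+zY,\qquad q=2\ip{\be\Psi}Y+r\,\si(W).
\]
Since $k\ga=\ga-2$ and $\ep^{2k}=\mu^{1-k}$, we also have $V=\la rq^k$ when $q>0$.

System \eqref{Heq} has the form $\pa_tH+\sum_j S_j\pa_jH=V\mathbf e$, with constant symmetric matrices $S_j$ and $\mathbf e=(1,0,\dots,0)$. Let
\[
A'=I-\sum_j(\pa_jh)S_j,\qquad A''=I-\sum_j(\pa_jh)\al_j .
\]
In the coordinates $(z,x)$, equations \eqref{Heq} and \eqref{Zeq} become
\begin{equation}\label{XY}
\begin{aligned}
A'z\pa_zX+z\sum_jS_j\pa_jX&=-(\ga-1)A'X+\la q^k\mathbf e,\\
A''z\pa_zY+z\sum_j\al_j\pa_jY&=-\ga A''Y-iB(X)-imz\be Y+i\la rq^k\be W .
\end{aligned}
\end{equation}
Here $\Psi$ and its derivatives are evaluated at $(z+t_0+h(x),x)$. We treat $t_0$ as an additional space variable, in which no derivative is taken. Then \eqref{XY} is of the form \eqref{fs}, with $U=(X,Y)$, $y=(x,t_0)$ and $\vartheta=\ga-2$. Its right-hand side $F$ is smooth in $(z,r,y,U)$ wherever $q>0$, and $A'=I$, $A''=I$ at $y=0$.

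\subsubsection{The leading term}
At $z=r=0$ and $y=0$,
\[
F(X,Y)=\big(-(\ga-1)X+\la\,\ell(Y)^k\mathbf e,\ -\ga Y-iB(X)\big),\qquad \ell(Y)=2\ip{\be\Psi}Y ,
\]
where $\Psi$ and the coefficients of $B$ are taken at the origin. From $L\Psi=0$ we get
\[
B(\mathbf e)=\be\pa_t\Psi-\be\,\al\cdot\nabla\Psi+im\Psi=2\be\pa_t\Psi+2im\Psi .
\]
Hence
\[
\kappa:=\ell(-iB(\mathbf e))=-4\ip\Psi{i\pa_t\Psi}+4m\,\si(\Psi)=-4\,\E[\Psi](0,0),
\]
and $\la\kappa>0$ by \eqref{hyp}. Define $q_*>0$ and $U_*=(X_*,Y_*)$ by
\[
q_*^{1-k}=\frac{\la\kappa}{\ga(\ga-1)},\qquad X_*=\frac{\la q_*^k}{\ga-1}\,\mathbf e,\qquad Y_*=-\frac{i}{\ga}B(X_*).
\]
Then $\ell(Y_*)=q_*$ and $F(U_*)=0$.

The differential of $F$ at $U_*$ is the real linear map
\[
(X,Y)\mapsto\big(-(\ga-1)X+k\la q_*^{k-1}\ell(Y)\mathbf e,\ -\ga Y-iB(X)\big).
\]
Let $\Lambda\notin\{1-\ga,-\ga\}$ be an eigenvalue of its complexification, with eigenvector $(X,Y)$. The first component expresses $X$ as a multiple of $\ell(Y)\mathbf e$, and the second expresses $Y$ linearly in terms of $X$. Thus $\ell(Y)\ne0$. Applying $\ell$ to the second component, we find
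\[
(\Lambda+\ga)(\Lambda+\ga-1)=k\la\kappa q_*^{k-1}=k\ga(\ga-1)=(\ga-1)(\ga-2).
\]
The roots are $\Lambda=-1$ and $\Lambda=2-2\ga$. So all eigenvalues are negative.

\subsubsection{Proof of Proposition \ref{branch}}
Lemma \ref{fuchs} provides a solution of \eqref{XY} which satisfies \eqref{fb}. If $\rho$ is small, it is defined on $Q_\rho\cap\{z>0\}$ for all $|t_0|\le\rho^2$, and $q\ge q_*/2$ there. In particular, $\si(\Psi+w)>0$. By \eqref{fb}, both $H$ and $w$ satisfy the bounds \eqref{wb}. As $\ga>2$, we have $\nabla H\to0$ when $z\to0$, so \eqref{weq} holds. For the same reason, the extension of $w$ by zero is of class $C^1$. The equation holds for $z<0$ by \eqref{hyp}, and on $z=0$ by continuity. \qed

\medskip
For $t\le\rho^2$ and $t_0\ge0$, the function $w^+_{\ep,t_0}$ is supported in $\{|x|^2\le t\}$, where $|x|\le\rho$. We extend it by zero to all $x\in\R^n$.

\begin{lemma}\label{repl}
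Let $0<\eta\le\rho^2$ and $t_1\in[-\rho^2,0]$. Let $\psi$ be a solution on $[t_1,\eta]\times\R^n$ which equals $\ep\Psi$ on $\Gamma=\{|x|^2\le t\le\eta\}$. For each $t_0\in[0,\eta]$, the function $\psi+\ep w^+_{\ep,t_0}$ is a solution which equals $\psi$ for $t\le0$. Within $\Gamma$, its scalar $\si$ is nonzero exactly where $t>t_0+|x|^2$.
\end{lemma}

\begin{proof}
Let $\mathcal N(\psi)=if(\si(\psi))\be\psi$. We claim that $\ep Lw^+=\mathcal N(\psi+\ep w^+)-\mathcal N(\psi)$ pointwise. On $\Gamma$ this is Proposition \ref{branch}, because $\mathcal N(\ep\Psi)=0$. Off $\Gamma$ both sides vanish. The other assertions follow from (a) and (b).
\end{proof}

\subsection{The initial data}\label{s:data}
Let $n\ge3$. The Hermitian involutions $i\al_1\al_2$ and $\al_3$ commute, so they have a common unit eigenvector $\chi$. Write $i\al_1\al_2\chi=\iota\chi$, with $\iota=\pm1$. Since $\be$ anticommutes with $\al_3$, we have $\si(\chi)=0$.

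Let $\zeta\in C_0^\infty(\R^n)$ be real and equal to $1$ near the origin. Let $\varphi$ be the real solution of
\[
\pa_t^2\varphi-\Delta\varphi+m^2\varphi=0,\qquad\varphi(0)=x_1\zeta,\qquad\pa_t\varphi(0)=-\iota\la x_2\zeta,
\]
and define
\[
\Psi=(\pa_t-iD)(\varphi\chi)=(\pa_t\varphi-\al\cdot\nabla\varphi-im\varphi\be)\chi,\qquad\phi_0=\Psi(0).
\]

\begin{lemma}\label{bg}
The function $\Psi$ is smooth, compactly supported in $x$, and satisfies \eqref{hyp}. The first two conditions in \eqref{hyp} hold on all of $\R^{1+n}$.
\end{lemma}

\begin{proof}
We have $L\Psi=0$ because $L(\pa_t-iD)=\pa_t^2-\Delta+m^2$. As $\varphi$ is real,
\begin{align*}
\si(\Psi)&=\chi^*\be\,(\pa_t\varphi+\al\cdot\nabla\varphi+im\varphi\be)(\pa_t\varphi-\al\cdot\nabla\varphi-im\varphi\be)\chi\\
&=\big((\pa_t\varphi)^2-|\nabla\varphi|^2+m^2\varphi^2\big)\si(\chi)=0 .
\end{align*}
At the origin, $\varphi=\pa_t\varphi=\pa_t^2\varphi=0$. Hence $\Psi=-\al_1\chi$ and $\pa_t\Psi=\iota\la\al_2\chi$ there, which gives
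\[
\E[\Psi](0,0)=-\iota\la\ip\chi{i\al_1\al_2\chi}=-\la .\qedhere
\]
\end{proof}

\subsection{The family of solutions}
By Lemma \ref{bg}, $\ep\Psi$ solves \eqref{nld} with datum $\ep\phi_0$. Take $\rho$ from Proposition \ref{branch}, let $T=\rho^2$, and set
\[
\psi^{t_0}=\ep(\Psi+w^+_{\ep,t_0}),\qquad t_0\in[0,T].
\]
By Lemma \ref{repl}, these are compactly supported classical solutions with the same datum, and $\si(\psi^{t_0})\neq0$ exactly on the stated set. Apply Lemma \ref{sob} to $w^+$ with $a=\ga-1$ and to $\pa_tw^+$ with $a=\ga-2$. This gives $\psi^{t_0}\in X_T^s$ for $1\le s<s_k$.

For any compactly supported classical solution, the symmetry of $D$ gives
\[
\frac d{dt}\int|\psi|^2\,dx=2\int\ip\psi{-iD\psi+if(\si(\psi))\be\psi}\,dx=0
\]
and
\[
\frac d{dt}\int\Big(\ip\psi{D\psi}-\int_0^{\si(\psi)}f(\tau)\,d\tau\Big)dx=2\int\ip{\pa_t\psi}{i\pa_t\psi}\,dx=0 .
\]
Thus charge and energy are conserved, and Theorem \ref{t1} is proved.

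\section{Proof of Theorems \ref{t2} and \ref{t3}}

\subsection{A local solution which enters the cone $\{\si=0\}$}\label{s:model}
Let $n\ge2$. The Hermitian involution $i\be\al_2$ anticommutes with $\be$, so it has the eigenvalue $1$. It also commutes with $\al_1$. Hence there are a unit vector $\chi$ and a sign $\iota$ with
\[
\al_2\chi=-i\be\chi,\qquad\al_1\chi=\iota\chi .
\]
Since $\be$ anticommutes with $\al_1$, we have $\si(\chi)=0$. In this section we take
\[
\Psi=e^{mx_2-i\la(\iota x_1-t)}\chi ,
\]
a plane wave with the profile of the Jackiw--Rebbi zero mode \cite{JR}. Direct substitution gives $L\Psi=0$, $\si(\Psi)=0$ and $\E[\Psi]=-\la|\Psi|^2$. So \eqref{hyp} holds. The growth of $\Psi$ plays no role, as we use it only near the origin.

Let $w^\pm$ be given by Proposition \ref{branch}, and put
\[
\psi^\ep=\ep(\Psi+w^-_{\ep,0}),\qquad a_\ep=\ep^{-1}\psi^\ep(0).
\]
This is a classical solution on $Q_\rho$. It is smooth with $\si(\psi^\ep)>0$ for $t<|x|^2$, and it equals $\ep\Psi$ for $t\ge|x|^2$.

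Let $P=(I+\be)/2$ and $\chi_+=P\chi$. Then $\chi_+\neq0$, because $\si(\chi)=0$. By \eqref{wb}, $a_\ep=\chi+O(\rho)$ on $B_{4\rho}$, uniformly in $\ep$. We fix $\rho<1/16$ so small that
\begin{equation}\label{pos}
\ip{a_\ep}{\chi_+}>0\quad\text{on }B_{4\rho},\qquad 0<\ep\le1 .
\end{equation}
We also fix $\zeta\in C_0^\infty(B_{3\rho})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{2\rho}$. By Lemma \ref{sob},
\begin{equation}\label{ab}
\sup_{0<\ep\le1}\|\zeta a_\ep\|_{H^s}<\infty,\qquad0\le s<s_k .
\end{equation}

Finally, let $0<\eta<\rho^2/4$. A point with $|t|\le\eta$ and $\rho\le|x|\le3\rho/2$ depends only on a cone contained in $\{\rho/2<|x|<2\rho\}$, and $\si(\psi^\ep)>0$ on this cone. Thus Lemma \ref{uniq} gives the following.
\begin{itemize}
\item[($*$)] A bounded solution whose datum equals $\ep a_\ep$ on $\{\rho/2<|x|<2\rho\}$ coincides with $\psi^\ep$ for $|t|\le\eta$ and $\rho\le|x|\le3\rho/2$.
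\end{itemize}

\subsection{Modification of the solitary wave}
Let $\phi$, $s$ and $\delta$ be as in Theorem \ref{t2}. Let $\theta\in C_0^\infty(B_2)$ satisfy $0\le\theta\le1$ and $\theta=1$ on $B_1$. As $C_0^\infty$ is dense in $H^s$, we have $\|\theta\,\phi(\cdot+y)\|_{H^s}\to0$ when $|y|\to\infty$. After a translation, we may assume that
\[
\|\theta\phi\|_{H^s}<\delta/2 .
\]

The open set $\{\si>0\}\subset\C^N$ deformation retracts onto $P\C^N\setminus\{0\}$, so it is connected. Hence there is a smooth $\tilde\phi$ with $\si(\tilde\phi)>0$ everywhere, which equals $\chi_+$ on $B_{1/4}$ and $\phi$ outside $B_{3/4}$. To obtain it, first take $\phi(b(|x|)x)$, where $b$ is smooth, $b=0$ on $[0,1/2]$ and $b=1$ on $[3/4,\infty)$. Then insert a smooth path from $\phi(0)$ to $\chi_+$ on $1/4\le|x|\le1/2$. Define
\begin{equation}\label{g}
g=(1-\theta+\ep\theta)\big(\zeta a_\ep+(1-\zeta)\tilde\phi\big).
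\end{equation}
Then $g=\ep a_\ep$ on $B_{2\rho}$ and $g=\phi$ outside $B_2$. On $B_{3\rho}\setminus\{0\}$, by \eqref{pos},
\begin{equation}\label{gpos}
\si\big(\zeta a_\ep+(1-\zeta)\chi_+\big)=\zeta^2\si(a_\ep)+2\zeta(1-\zeta)\ip{a_\ep}{\chi_+}+(1-\zeta)^2|\chi_+|^2>0 .
\end{equation}
So $g$ is smooth with $\si(g)>0$ away from the origin. Moreover,
\[
g-\phi=-\theta\phi+\ep\theta\big(\zeta a_\ep+(1-\zeta)\tilde\phi\big).
\]
By \eqref{ab}, we can fix $\ep$ so small that $\|g-\phi\|_{H^s}<\delta$.

\subsection{Proof of Theorem \ref{t2}}
Let $\zeta'$ be smooth with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside $B_{\rho/2}$. Let $g'$ be given by \eqref{g} with $\zeta\zeta'$ in place of $\zeta$. Then $g'$ is smooth, $g'=g$ outside $B_{\rho/2}$, and $\si(g')>0$ everywhere by the computation \eqref{gpos}. In particular, $\si(g')\ge c>0$ on $\overline{B_5}$.

Replace $f$ by a smooth function which agrees with it on $[c/2,\infty)$, cut off $g'$ outside $B_6$, and apply (S2) on a large torus. For small $\eta>0$, this gives a smooth solution $u$ of the original equation on $[-\eta,\eta]\times B_5$, with $u(0)=g'$ and $\si(u)>0$.

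By $(*)$, we have $u=\psi^\ep$ for $\rho\le|x|\le3\rho/2$. By Lemma \ref{uniq}, we have $u=e^{-i\omega t}\phi$ for $3\le|x|\le4$. Therefore
\[
\psi=\begin{cases}
\psi^\ep,&|x|\le3\rho/2,\\
u,&\rho\le|x|\le4,\\
e^{-i\omega t}\phi,&|x|\ge3,
\end{cases}
\]
is a classical solution on $[-\eta,\eta]\times\R^n$, with $\psi(0)=g$. It belongs to $C([-\eta,\eta];H^s)$ by Lemma \ref{sob}. After decreasing $\eta$, we have $\eta<\delta$ and
\[
\|\psi(-\eta)-e^{i\omega\eta}\phi\|_{H^s}<\delta .
\]

For $t<0$, the solution $\psi$ is smooth and $\si(\psi)>0$ everywhere. By Lemma \ref{uniq}, it is the only solution on $[-\eta,0)$ with its datum at time $-\eta$. On the other hand, $\psi=\ep\Psi$ on $\{|x|^2\le t\le\eta\}$. By Lemmas \ref{repl} and \ref{sob}, the functions
\[
\psi+\ep w^+_{\ep,t_0},\qquad t_0\in[0,\eta],
\]
are distinct classical solutions in $C([-\eta,\eta];H^s)$ with that same datum. Translating time by $\eta$ and multiplying by $e^{-i\omega\eta}$, we obtain the theorem with $\psi_0=e^{-i\omega\eta}\psi(-\eta)$. \qed

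\subsection{Proof of Theorem \ref{t3}}
It suffices to approximate a given $u_0\in C_0^\infty$. After a translation, we may assume that $u_0=0$ on $B_1$.

Let first $s<s_k$, and take $\psi_0=u_0+\ep\zeta a_\ep$. By \eqref{ab}, $\psi_0\to u_0$ in $H^s$ as $\ep\to0$. If there is no solution in any $X^s_T$, we are done. Otherwise let $\tilde\psi\in X^s_T$ be one, and let $0<\eta<\min(T,\rho^2/4)$. By $(*)$, the formula
\[
\psi=\psi^\ep\ \text{ for }|x|\le3\rho/2,\qquad\psi=\tilde\psi\ \text{ for }|x|\ge\rho
\]
defines a solution on $[0,\eta]$ with datum $\psi_0$. It belongs to $X^s_\eta$, by Lemma \ref{sob} and a partition of unity. By Lemmas \ref{repl} and \ref{sob}, $\psi+\ep w^+_{\ep,0}$ is another solution in $X^s_\eta$. The two differ at every time $t\in(0,\eta]$.

Now let $s\ge s_k$, so that $s-1>k+1/2$. Choose unit vectors $v_\pm$ with $\be v_\pm=\pm v_\pm$, and take
\[
\psi_0=u_0+\ep\zeta\big((1+x_1)v_++v_-\big).
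\]
Near the origin, $\si(\psi_0)=\ep^2x_1(2+x_1)$. Thus the $v_-$ component of $f(\si(\psi_0))\be\psi_0$ is $|x_1|^k$ or $|x_1|^{k-1}x_1$, multiplied by a smooth nonvanishing function. Such a function is not in $H^{k+1/2}$ near the origin, since the one-dimensional Fourier transforms of these powers are nonzero and homogeneous of degree $-k-1$. But a solution in $X^s_T$ would give
\[
if(\si(\psi_0))\be\psi_0=(L\psi)(0)\in H^{s-1}.
\]
Hence there is no such solution. \qed

\section{Non-existence for the massless equation on the line}

We prove Theorem \ref{t4} by integrating along characteristics inside a domain of dependence, as in Lindblad's counterexamples for wave equations \cite{Lin}. After a unitary change of basis, we may write $\psi=(u,v)$ and
\begin{equation}\label{1d}
(\pa_t+\pa_x)u=i\la Sv,\qquad(\pa_t-\pa_x)v=i\la Su,
\end{equation}
where $S=|\si|^{k-1}\si$ and $\si=2\operatorname{Re}(\bar uv)$. Choose data in $C_0^\infty(\R)$ such that, near $x=0$,
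\[
u(0,x)=e^{i\xi x},\qquad v(0,x)=xe^{i\xi x},\qquad\xi=-\frac1{4\la}.
\]

Suppose that there is a continuous solution in $[0,T]\times[-T,T]$. It satisfies the integrated form of \eqref{1d} along the characteristics. The second equation gives $v=O(t+|x|)$ near the origin. The first then gives
\[
u(t,x)=e^{i\xi(x-t)}+O\big(t(t+|x|)\big).
\]
Fix a small $y\ne0$, and write $u(t)$, $v(t)$, $\si(t)$, $S(t)$ for the values at $(t,y-t)$. All constants below are independent of $y$. We have
\[
u(t)=e^{i\xi(y-2t)}+O\big(t(t+|y|)\big),\qquad v(t)=ye^{i\xi y}+i\la\int_0^tS(t')u(t')\,dt' .
\]
For $0\le t'\le t$, the choice of $\xi$ gives
\begin{align*}
2\la\operatorname{Re}\big(i\,\overline{u(t)}\,u(t')\big)&=-2\la\sin(2\xi(t-t'))+O\big(t(t+|y|)\big)\\
&=t-t'+O\big(t(t+|y|)\big).
\end{align*}
Consequently, with $h(t)=2y+\int_0^t(t-t')S(t')\,dt'$,
\begin{equation}\label{sh}
|\si(t)-h(t)|\le C|y|t+Ct(t+|y|)\int_0^t|S(t')|\,dt' .
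\end{equation}

Let $y>0$. We claim that there is $T_1>0$, independent of $y$, such that
\begin{equation}\label{boot}
0<h/2\le\si\le2h\quad\text{on }[0,T_1],\qquad\text{if }0<y\le T_1 .
\end{equation}
At $t=0$ we have $\si=h=2y$. Assume that \eqref{boot} holds on $[0,t]$. Then $h$ is increasing there, $h\ge2y$, and $S\ge2^{-k}h^k$. Define $a>0$ by $a^{1-k}=2^{-k}/(\ga(\ga-1))$. If $h(t')\ge at'^\ga$ for all $t'\le t''$, where $t''\le t$, then
\[
h(t'')\ge2y+2^{-k}a^k\int_0^{t''}(t''-t')\,t'^{\ga-2}\,dt'=2y+at''^\ga .
\]
By continuity, it follows that
\begin{equation}\label{low}
h(t)\ge at^\ga .
\end{equation}
Since $\ga(1-k)=2$, this gives $t^2\le Ch(t)^{1-k}$. We also have $\int_0^t|S|\le2^kt\,h(t)^k$. Inserting both bounds into \eqref{sh}, we find
\[
|\si(t)-h(t)|\le C(t+y)h(t).
\]
For small $T_1$ this improves \eqref{boot}, and the claim follows by continuity.

By \eqref{boot} and \eqref{low}, we have $\si(T_1,y-T_1)\ge aT_1^\ga/2$ for $0<y\le T_1$. As $S$ is odd in $\si$, the same argument applies to $-\si$ and $-h$ when $y<0$. It gives $\si(T_1,y-T_1)\le-aT_1^\ga/2$ for $-T_1\le y<0$. Letting $y\to0$ from both sides, we see that $\si$ is discontinuous at $(T_1,-T_1)$. This contradiction proves Theorem \ref{t4}. \qed

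\end{document}
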